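\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\mathrm{SL}_2(\Z)}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\leg}[2]{\big(\tfrac{#1}{#2}\big)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Coefficients of modular functions in sublinear time]{Computing isolated coefficients of modular functions in sublinear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c(n)$ be the $n$-th Fourier coefficient of the modular function $j$. This integer has on the order of $\sqrt n$ digits, and the Petersson--Rademacher series computes it in $n^{1+o(1)}$ bit operations.

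We give a Las Vegas algorithm that computes $c(n)$ in expected time $O(n^{5/7+\eps})$. It applies to every weakly holomorphic modular form of integral weight on $\Gamma_1(N)$ with integer coefficients, and its analysis uses the recently established zero-free half-plane for Dirichlet $L$-functions. When all prime factors of $n$ are of size $n^{o(1)}$, a second, deterministic algorithm computes $c(n)$ in time $O(n^{1/2+\eps})$. The exponent $1/2$ is optimal, and for such $n$ this answers a question of Johansson.
\end{abstract}

\maketitle

\section{Introduction}

For $\tau$ in the upper half-plane and $q=e^{2\pi i\tau}$, the \emph{elliptic modular function} is
\[
 j(\tau)=\frac{E_4(\tau)^3}{\Delta(\tau)}=\sum_{n\ge-1}c(n)q^n=q^{-1}+744+196884q+\cdots .
\]
The integer $c(n)$ has about $4\pi\sqrt n/\log 2$ binary digits. We are concerned with the time needed to compute it for a single large $n$.

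Petersson \cite{Pe} and Rademacher \cite{Ra} proved that
\begin{equation}\label{eq:PR}
 c(n)=\frac{2\pi}{\sqrt n}\sum_{c\ge1}\frac{S(n,-1;c)}{c}\,I_1\Big(\frac{4\pi\sqrt n}{c}\Big),
\end{equation}
where $S$ is the Kloosterman sum and $I_1$ is the modified Bessel function. The partition numbers satisfy a similar formula, from which Johansson \cite{J1} showed that $p(n)$ can be computed in the essentially optimal time $n^{1/2+o(1)}$. This is possible because the exponential sums in the series for $p(n)$ have short closed forms.

The situation for $j$ is quite different. No such closed form is known for Kloosterman sums to prime moduli, and summing them term by term in \eqref{eq:PR} takes time $n^{1+o(1)}$ \cite[Thm.~3.1]{J2}. The same sums are an obstacle for partitions with an even number of colors \cite{VM}; older methods for $c(n)$ are surveyed in \cite{BK}. The polynomial-time algorithms of \cite{EC} do not cover forms with poles. In \cite{J2}, Johansson records as an open problem whether $c(n)$ can be computed in time $n^{1/2+o(1)}$. We know of no earlier bound of the form $O(n^{1-\delta})$, even when $n$ is a power of ten. Our results are as follows.

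\begin{theorem}\label{thm:main}
Let $f=\sum_m a(m)q^m$ be a fixed weakly holomorphic modular form of integral weight on $\Gamma_1(N)$, with integer coefficients. For every $\eps>0$ there is a Las Vegas algorithm that computes $a(n)$ in expected time
\[
 O(n^{5/7+\eps}).
\]
\end{theorem}

Besides $j$, this covers all McKay--Thompson series and, after rescaling $\tau$, all eta-quotients of integral weight.

\begin{theorem}\label{thm:smooth}
Suppose further that $N=1$, and let $P(n)$ be the largest prime factor of $n$. For every $\eps>0$ there is a deterministic algorithm that computes $a(n)$ in time
\[
 O\big(n^{1/2+\eps}P(n)^{1/2}\big).
\]
\end{theorem}

\begin{corollary}\label{cor}
On any set of indices with $P(n)=n^{o(1)}$, one can compute $c(n)$ deterministically in time $O(n^{1/2+\eps})$.
\end{corollary}

As in the hybrid method of \cite{J2}, we take the leading digits of $a(n)$ from Rademacher's series and the remaining digits from a congruence. Our gain comes from obtaining $K$ digits from the congruence, where $K$ is a power of $n$. The series is then needed only for $c\le\sqrt n/K$, and these terms cost about $n/K^2+\sqrt n$.

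For the congruence we choose a small prime $\ell$, depending on $n$, such that a condition on the Legendre symbol modulo $\ell$ keeps the term $a(n)q^n$ and removes the polar terms of $f$. What remains is congruent modulo $\ell^K$ to a sum of cusp forms of weights $O(\ell^2K)$. The trace formula gives the $n$-th coefficients of these at a cost of about $n^{1/2}K^{3/2}+K^5$, and the choice $K=n^{1/7}$ yields Theorem \ref{thm:main}. For Theorem \ref{thm:smooth} we instead apply Hecke operators modulo $\ell^K$ one prime at a time, at a cost of about $P(n)K^2$.

\medskip
\noindent\textbf{The structure of this paper.}
Sections \ref{sec:eval} and \ref{sec:lead} treat the leading digits of $a(n)$. Section \ref{sec:cong} proves the congruences, and sections \ref{sec:trace} and \ref{sec:smooth} deduce Theorems \ref{thm:main} and \ref{thm:smooth}. Section \ref{sec:class} proves a lemma on class numbers that is used in section \ref{sec:trace}.

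\medskip
\noindent\textbf{The scope of this paper.}
We reach the exponent $1/2$ only for smooth $n$. For general $n$, and in particular for primes, Johansson's question remains open. Both theorems use the zero-free half-plane proved in the preprint \cite{OAI}, through Lemmata \ref{lem:ell} and \ref{lem:class}. Corollary \ref{cor} is proved without it. Our bounds are asymptotic, and the algorithms have not been implemented.

\section{Notation and quoted results}

``Time'' means the number of bit operations. A Las Vegas algorithm uses random bits, and its output is always correct. Algorithms and implied constants may depend on $f$ and on $\eps$, the value of which may change from line to line. We assume throughout that $n$ is large, and we write $e(x)=e^{2\pi ix}$ and $q^x=e(x\tau)$.

The weight of $f$ is denoted by $w$. For a form $F$ of weight $k$ and a real matrix $\alpha=\mat abcd$ of positive determinant, we put
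\[
 (F|\alpha)(\tau)=(c\tau+d)^{-k}F(\alpha\tau).
\]
Note that this right action includes no power of $\det\alpha$.

We may assume that $N\ne2$. For large $r$ the form $\Delta^rf$ is a polynomial in $E_4$ and $E_6$ if $N=1$. If $N\ge3$, it is a polynomial over $\Q(e(1/N))$ in the Eisenstein series of weight one on $\Gamma(N)$ \cite{KM}, which are permuted by $\SL$. So, after multiplying $f$ by a positive integer, there is an integer $\nu\ge1$ such that
\begin{equation}\label{eq:cusps}
 f|\gamma=\sum_{m\ge-\nu}a_\gamma(m)q^{m/N},\qquad a_\gamma(m)\in\Z[e(1/N)],
\end{equation}
for all $\gamma\in\SL$. This series depends only on $\gamma$ modulo $N$. Its coefficients and their conjugates grow at most exponentially, and its first $M$ terms can be computed in time $O(M^{2+\eps})$.

\begin{theorem}[OpenAI \cite{OAI}]\label{thm:qrh}
No Dirichlet $L$-function has a zero with real part greater than $7/8$.
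\end{theorem}

By the explicit formula \cite[Chs.~19--20]{Da}, it follows that for every character $\chi$ modulo $D$ and every $x\ge2$ one has
\begin{equation}\label{eq:pnt}
 \sum_{p\le x}\chi(p)\log p=\delta_\chi x+O\big(x^{7/8}\log^2(Dx)\big),
\end{equation}
where $\delta_\chi=1$ if $\chi$ is principal and $\delta_\chi=0$ otherwise.

We use without comment the quasi-linear algorithms for arithmetic with integers and power series, for Chinese remaindering, and for elementary functions (see \cite{BZ}). We also need the following three results.

\begin{enumerate}
\item[(A1)] An integer $m$ can be factored in expected time $O(m^\eps)$ \cite{Di}.
\item[(A2)] A consistent linear system with at most $d$ equations, at most $d$ unknowns, and $L$-bit integer coefficients can be solved over $\Q$ by a Las Vegas algorithm in expected time $O((d^3L)^{1+\eps})$. The numerators and the common denominator of the solution have $O((dL)^{1+\eps})$ bits \cite{MS}.
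\item[(A3)] Over any commutative ring, power series can be composed modulo $q^d$ in $O(d^{1+\eps})$ ring operations \cite{KL}. By \cite{BrK}, the same bound holds for the compositional inverse of a series $q+O(q^2)$.
\end{enumerate}

\section{Two lemmata on numerical evaluation}\label{sec:eval}

Horner's rule evaluates a polynomial of degree $M$ to $L$ bits in time about $ML$. When the coefficients are small, the multimodular method of Kedlaya and Umans \cite{KU} replaces this product by a sum. We prove the version that we need.

\begin{lemma}\label{lem:eval}
Let $M,L\ge2$, and let $W\in\Z[X]$ have degree less than $M$ and coefficients $O(M^2)$. In time $O((M+L)^{1+\eps})$ one can compute
\begin{enumerate}
\item the residue of $W(z)$ modulo $Z$, for given integers $0\le z<Z\le2^L$;
\item the number $W(e(1/M))$ to within $2^{-L}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a large integer $s$, and let $b=\lceil M^{1/s}\rceil$ and $T=M+L$. Writing exponents in base $b$, we have
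\[
 W(X)=U(X,X^b,\ldots,X^{b^{s-1}}),
\]
where $U\in\Z[X_1,\ldots,X_s]$ has the same coefficients as $W$ and has degree less than $b$ in each variable. We claim that the exact value of $U$ at a point of $\Z^s$ with $L$-bit coordinates can be found in time $Tb^2(\log T)^{O(s)}$.

This value has $O(bT)$ bits, so it is determined by its residues modulo the primes $p\ll bT$. Reduce the point modulo each such $p$. It then suffices to evaluate $U$ exactly at $O(bT)$ integer points with coordinates $O(bT)$. Each of these values has $O(b\log T)$ bits, and is in turn determined by its residues modulo the primes $r\ll b\log T$.

For each such $r$ we tabulate $U$ on the whole of $(\Z/r\Z)^s$. Substituting for one variable at a time, this takes $O(b\,(b\log T)^s)$ operations modulo $r$. We then look up the $O(bT)$ points in the table, for example by sorting. Since $b^s\le 2^sM$, summing over $r$ and applying the Chinese remainder theorem twice proves the claim.

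Part (1) follows on taking for the coordinates the residues of $z,z^b,\ldots,z^{b^{s-1}}$ modulo $Z$. For part (2), let $L'=L+O(\log M)$ be suitably large, and find Gaussian integers $z_r$ such that
\[
 |2^{-L'}z_r-e(b^{r-1}/M)|\le2^{1-L'}\qquad(1\le r\le s).
\]
It is enough to compute the Gaussian integer $V=2^{sbL'}U(2^{-L'}z_1,\ldots,2^{-L'}z_s)$. Choose a power of two $Y>2|V|$ with $O(bL')$ bits. Then $V$ can be read off from its image under the homomorphism $\Z[i]\to\Z/(Y^2+1)\Z$ that sends $i$ to $Y$. As $2$ is invertible in this ring, the image is obtained from one evaluation of $U$ at a point with $O(bL')$-bit integer coordinates. The time is $Tb^3(\log T)^{O(s)}$, and we take $s>3/\eps$.
\end{proof}

The next lemma is the ``bit-burst'' algorithm \cite{CC}. We include the argument because the point of evaluation grows with the precision.

\begin{lemma}\label{lem:bessel}
Fix an integer $\sigma\ge0$. If $3\le x\ll L$ and $x$ is known to sufficiently many bits, $O(L)$ in number, then $I_\sigma(x)$ can be computed to within $2^{-L}$ in time $O(L^{1+\eps})$.
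\end{lemma}

\begin{proof}
Let $x_r$ be $x$ truncated to $2^r$ binary places. Binary splitting, applied to $O(L)$ terms of the power series, gives $I_\sigma(x_0)$ and $I_\sigma'(x_0)$. The coefficients of Bessel's equation $y''+y'/z-(1+\sigma^2/z^2)y=0$ are bounded on the disc $|z-x_r|\le1$, and $|x_{r+1}-x_r|<2^{-2^r}$. Hence the matrix carrying $(y,y')$ from $x_r$ to $x_{r+1}$ is bounded, and it is given to $O(L)$ bits by $O(L/2^r)$ terms of a Taylor series. These terms satisfy a recurrence of bounded order whose coefficients have $O(2^r+\log L)$ bits, so binary splitting sums them in time $O(L^{1+\eps})$. There are $O(\log L)$ steps, and each enlarges the error by a bounded factor.
\end{proof}

\section{The leading digits of $a(n)$}\label{sec:lead}

For each reduced fraction $a/c$ with $0\le a<c$, choose $\gamma=\mat abcd\in\SL$. For $1\le\mu\le\nu$ define
\begin{align*}
 S_\mu(c)&=\sum_{\substack{0\le a<c\\(a,c)=1}}a_\gamma(-\mu)\,e\Big(\frac{\mu d-Nna}{Nc}\Big),\\
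 J_\mu(c)&=\frac{2\pi i^w}{c}\Big(\frac{Nn}{\mu}\Big)^{(w-1)/2}I_{|w-1|}\Big(\frac{4\pi}{c}\sqrt{\frac{\mu n}{N}}\Big).
\end{align*}
We need only the following crude form of Rademacher's formula, which holds in every integral weight.

\begin{lemma}\label{lem:rad}
One has
\[
 a(n)=\sum_{c\le\sqrt n}\ \sum_{\mu=1}^{\nu}S_\mu(c)J_\mu(c)+O(n^{|w|}).
\]
\end{lemma}

\begin{proof}
Integrate $f(\tau)e(-n\tau)$ over one period of the line $\im\tau=1/n$, using the Farey dissection of order $Q=\lfloor\sqrt n\rfloor$. On the arc about $a/c$ write $\tau=a/c+z$. The real part of $z$ runs over an interval $[-\vartheta',\vartheta'']$, where $\vartheta'$ and $\vartheta''$ lie between $1/(2cQ)$ and $1/(cQ)$. By \eqref{eq:cusps},
\[
 f\Big(\frac ac+z\Big)=(-cz)^{-w}\sum_{m\ge-\nu}a_\gamma(m)\,e\Big(-\frac{md}{Nc}-\frac{m}{Nc^2z}\Big).
\]
On the arc we have $\im(-1/(c^2z))\gg1$ and $1/n\le|cz|\ll1$. So the terms with $m\ge0$ contribute $O(n^{|w|})$ in total.

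For $m=-\mu$, complete the arc to the clockwise rectangle with vertices $-\vartheta'\pm i/n$ and $\vartheta''\pm i/n$. On the three new sides $\im(-1/(c^2z))\le4$, so the integrand there is $O(n^{|w|})$. The new sides of all the rectangles have total length $O(1)$. Finally, the substitution $z=iy\sqrt{\mu/(Nn)}/c$ and the expansion $\exp(\frac x2(y+y^{-1}))=\sum_{r\in\Z}I_{|r|}(x)y^r$ give
\[
 \oint(-cz)^{-w}\,e\Big(\frac{\mu}{Nc^2z}-nz\Big)\,dz=J_\mu(c).\qedhere
\]
\end{proof}

From now on $K$ is an integer with $\log n\le K\le\sqrt n$.

\begin{proposition}\label{prop:lead}
There is a positive integer $C=C(f)$ with the following property. Let $R=CK$, and let $\ell\le n$ be a prime. Given the residue of $a(n)$ modulo $\ell^R$, one can compute $a(n)$ deterministically in time
\[
 O\big(n^\eps(n/K^2+\sqrt n)\big).
\]
\end{proposition}

\begin{proof}
We have $S_\mu(c)\ll c$ and $I_{|w-1|}(x)\le e^x$. Thus the terms with $c>\sqrt n/K$ in Lemma \ref{lem:rad}, together with the error term, amount to $2^{O(K)}$. If $C$ is large, then $a(n)$ is determined by its residue modulo $\ell^R$ and by the sum over $c\le\sqrt n/K$, computed to within $1$.

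For such $c$ we have $\sqrt n/c\ge\log n$, so it suffices to know $S_\mu(c)$ and $J_\mu(c)$ to $O(\sqrt n/c)$ bits. Lemma \ref{lem:bessel} gives $J_\mu(c)$ in time $O(n^{1/2+\eps}/c)$. Moreover $S_\mu(c)=W(e(1/(Nc)))$, where $W\in\Z[X]$ has degree less than $Nc$ and coefficients $O(c)$, and can be written down in time $O(cn^\eps)$. Lemma \ref{lem:eval} therefore gives $S_\mu(c)$ in time $O(n^\eps(c+\sqrt n/c))$. Summing over $c$ completes the proof.
\end{proof}

It remains to find $a(n)$ modulo $\ell^R$ for one prime $\ell$ of our choice.

\section{Congruences modulo powers of $\ell$}\label{sec:cong}

Removing a principal part by means of a quadratic twist is familiar from the theory of partition congruences \cite{AO,Tr}. Here the index is given, and we choose the prime to suit it.

\begin{lemma}\label{lem:ell}
There is an odd prime $\ell\ll(\log n)^{17}$ such that $\leg{-n}{\ell}=-1$, and such that $\leg{\mu}{\ell}=1$ for $1\le\mu\le N\nu$.
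\end{lemma}

\begin{proof}
Expand the sum
\[
 \sum_{\substack{\ell\le x\\ \ell\,\nmid\,2n(N\nu)!}}\Big(1-\leg{-n}{\ell}\Big)\prod_{\mu\le N\nu}\Big(1+\leg{\mu}{\ell}\Big)\log\ell ,
\]
taken over primes $\ell$. Each character that involves $-n$ is attached to a negative discriminant, so it is not principal. The remaining characters occur with a plus sign, and at least one of them is principal. By \eqref{eq:pnt} the sum is at least $x-O(x^{7/8}\log^2(nx))$, which is positive for $x=(\log n)^{17}$.
\end{proof}

Fix such an $\ell$, found by direct search; note that $\ell\nmid N$. Let $\phi(m)=1$ if $\leg{-m}{\ell}=-1$, and let $\phi(m)=0$ otherwise. We define
\begin{equation}\label{eq:gH}
 g=\sum_m\phi(m)a(m)q^m\qquad\text{and}\qquad H=\frac{\Delta(\tau)^{\ell^2}}{\Delta(\ell^2\tau)}.
\end{equation}
The $n$-th coefficient of $g$ is $a(n)$. The form $H$ has weight $\kappa=12(\ell^2-1)$ on $\Gamma_0(\ell^2)$, and $H\in1+\ell q\Z[[q]]$. Put $\zeta=e(1/(N\ell^2))$. The \emph{order} of a series is the least exponent of $q$ that occurs in it.

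\begin{lemma}\label{lem:cusps}
The function $g$ is modular of weight $w$ on $\Gamma_1(N)\cap\Gamma_0(\ell^2)$. For $\gamma\in\SL$ the following hold.
\begin{enumerate}
\item If $\gamma\in\Gamma_0(\ell^2)$, then $g|\gamma$ has positive order.
\item The series $\ell^{|w|+1}g|\gamma$ has coefficients in $\Z[\zeta]$ and order at least $-\nu\ell^2$.
\item If $\gamma\notin\Gamma_0(\ell^2)$, then $H|\gamma$ has coefficients in $\ell\Z[\zeta]$ and order at least $\ell^2-1$. This part holds for every prime $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ run over $0,N,\ldots,(\ell-1)N$. By finite Fourier inversion,
\begin{equation}\label{eq:twist}
 g=\sum_x\lambda_x\,f\big|\mat1{x/\ell}01=\ell^{w}\sum_x\lambda_x\,f\big|\mat\ell x0\ell,
 \qquad \lambda_x=\frac1\ell\sum_{m=0}^{\ell-1}\phi(m)e\Big(\frac{-mx}{\ell}\Big).
\end{equation}
If $\gamma=\mat abcd\in\Gamma_0(\ell^2)$, then
\[
 \begin{pmatrix}1&x/\ell\\0&1\end{pmatrix}\gamma\begin{pmatrix}1&-d^2x/\ell\\0&1\end{pmatrix}
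 =\begin{pmatrix}a+cx/\ell&\ b-bcdx/\ell-cd^2x^2/\ell^2\\ c&d-cd^2x/\ell\end{pmatrix}.
\]
This matrix lies in $\SL$ and is congruent to $\gamma$ modulo $N$. Since $\phi$ is unchanged when its argument is multiplied by a nonzero square modulo $\ell$, we obtain
\[
 g|\gamma=\sum_x\lambda_x\,(f|\gamma)\Big(\tau+\frac{d^2x}{\ell}\Big)=\sum_{m\ge-\nu}\phi(Nm)\,a_\gamma(m)q^{m/N}.
\]
This equals $g$ when $\gamma$ also lies in $\Gamma_1(N)$. By our choice of $\ell$ we have $\phi(Nm)=0$ for $-\nu\le m\le0$, which proves (1).

For any $\gamma\in\SL$ we may write $\mat\ell x0\ell\gamma=\gamma'\mat AB0D$, with $\gamma'\in\SL$ and positive integers $A,D$ satisfying $AD=\ell^2$. The corresponding term of $g|\gamma$ is
\begin{equation}\label{eq:gexp}
 \lambda_x\Big(\frac{\ell}{D}\Big)^{w}(f|\gamma')\Big(\frac{A\tau+B}{D}\Big),
\end{equation}
and (2) follows. Factoring $\mat{\ell^2}001\gamma$ in the same way gives
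\begin{equation}\label{eq:Hexp}
 H|\gamma=D^{12}\,\Delta(\tau)^{\ell^2}\Big/\Delta\Big(\frac{A\tau+B}{D}\Big),
\end{equation}
where now $A=\gcd(c,\ell^2)$ and $AD=\ell^2$. If $\ell^2\nmid c$, then $\ell\mid D$ and $A\le D$, which proves (3).
\end{proof}

We now remove $\ell$ from the level by taking a trace, following Serre \cite[\S3]{Se}. Put
\[
 r=R+|w|+2\nu\qquad\text{and}\qquad k_u=w+\kappa u\quad(r\le u<r+R),
\]
so that $3\le k_u\ll\ell^2K$.

\begin{proposition}\label{prop:cong}
There are integers $\pi_u$, and cusp forms $F_u\in S_{k_u}(\Gamma_1(N))$ with integer coefficients, such that
\[
 g\equiv\sum_{r\le u<r+R}\pi_uF_u\pmod{\ell^R}.
\]
The $\pi_u$ and the first $N^2k_u$ coefficients of each $F_u$ have $O(n^\eps K)$ bits, and all of them can be computed in time $O(n^\eps K^3)$.
\end{proposition}

\begin{proof}
Let $\gamma$ run over representatives of $(\Gamma_1(N)\cap\Gamma_0(\ell^2))\backslash\Gamma_1(N)$, one of which is the identity, and put
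\[
 F_u'=\sum_\gamma(gH^u)|\gamma .
\]
Since $u\ge2\nu$, we have $u(\ell^2-1)>\nu\ell^2$. By Lemma \ref{lem:cusps} the form $gH^u$ vanishes at every cusp, so $F_u'\in S_{k_u}(\Gamma_1(N))$. Since $u\ge R+|w|+1$, the same lemma shows that every term other than that of the identity has coefficients in $\ell^R\Z[\zeta]$.

Expand the coefficients of $F_u'$ in the integral basis $1,\zeta,\zeta^2,\ldots$ of $\Z[\zeta]$, and let $F_u$ be the component at $1$. The space $S_{k_u}(\Gamma_1(N))$ has a basis with rational coefficients, so it contains $F_u$. Moreover $F_u\equiv gH^u\pmod{\ell^R}$.

Define the $\pi_u$ by
\[
 \Pi(X)=X^r\sum_{s=0}^{R-1}\binom{r+s-1}{s}(1-X)^s=\sum_{r\le u<r+R}\pi_uX^u.
\]
The first sum is the beginning of the expansion of $X^{-r}$ about $X=1$, so $(1-X)^R$ divides $\Pi(X)-1$ in $\Z[X]$. Hence $\Pi(H)\equiv1\pmod{\ell^R}$, and the congruence follows.

The $\pi_u$ have $O(K)$ bits. We compute $F_u'$ from \eqref{eq:gexp} and \eqref{eq:Hexp}, using $\ell^{O(1)}K$ terms of each series in $q^{1/(N\ell^2)}$. Each of the $O(\ell^2)$ summands is a product of $O(\ell^2K)$ series whose coefficients, with their conjugates, grow at most exponentially. So all numbers that occur have $\ell^{O(1)}K$ bits. With binary powering, the time for each $u$ is $O(n^\eps K^2)$.
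\end{proof}

\section{Traces of Hecke operators; the proof of Theorem \ref{thm:main}}\label{sec:trace}

Charles \cite{Ch} computed Ramanujan's $\tau(n)$ in time $O(n^{1/2+\eps})$, under the generalized Riemann hypothesis, by combining the trace formula with a fast algorithm for class numbers. We do the same for many large weights at once. We state the required fact about class numbers here and prove it in section \ref{sec:class}.

\begin{lemma}\label{lem:class}
For every $\eps>0$ there is a Las Vegas algorithm that computes the class number $h(D)$ of a discriminant $D<0$ in expected time $O(|D|^\eps)$.
\end{lemma}

We use the Eichler--Selberg formula as stated in \cite[\S2.3]{BC}. Let $M\mid N$, let $k\ge3$, and let $\chi$ be a character modulo $M$ with $\chi(-1)=(-1)^k$. For all $m\ge1$, including those not coprime to $M$, one has
\begin{equation}\label{eq:ES}
 \tr\big(T_m\mid S_k(M,\chi)\big)=\mathcal E_k(m)-\sum_{t^2<4m}\beta(t,m)\sum_{0\le s\le k/2-1}\binom{k-2-s}{s}(-m)^s\,t^{k-2-2s},
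\end{equation}
where
\[
 \beta(t,m)=\sum_{v}\frac{h(D)}{\omega(D)}\,\rho\big(t,\gcd(M,v),m\big),\qquad D=\frac{t^2-4m}{v^2}.
\]
Here $v$ runs over the positive integers for which $D$ is a discriminant, and $\omega(D)$ is the number of units in the order of discriminant $D$. We need only the following features of the explicit expressions in \cite{BC}.

\begin{enumerate}
\item The factor $\rho$ lies in $\Z[\chi]$, is independent of $k$, and depends on $t$ and $m$ only modulo $M^2$.
\item The term $\mathcal E_k(m)$ is a linear combination of the powers $d^{k-1}$ with $d\mid m$ and $d\le\sqrt m$, together with $(k-1)m^{k/2-1}$ if $m$ is a square. The coefficients are sums of $O(1)$ character values with bounded rational weights.
\item The trace of $T_m$ on $S_k^{\mathrm{new}}(M,\chi)$ is a linear combination of $O(1)$ traces \eqref{eq:ES}, with levels dividing $M$ and indices $m/d^2$, where $d\mid M$. Each coefficient is $d^{k-1}$ times a character value times a bounded integer.
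\end{enumerate}

\begin{lemma}\label{lem:traces}
Let $m\le n^2$ and $k_0\le\sqrt n$. The traces of $T_m$ on all the spaces $S_k^{\mathrm{new}}(M,\chi)$, with $M\mid N$ and $3\le k\le k_0$, can be computed together in expected time $O(n^\eps(\sqrt m+k_0^3))$.
\end{lemma}

\begin{proof}
It suffices to evaluate the sum over $t$ in \eqref{eq:ES} for all $k\le k_0$. By (A1) and Lemma \ref{lem:class}, we can find all the numbers $\beta(t,m)$ in expected time $O(n^\eps\sqrt m)$. We treat separately the two signs of $t$ and the coordinates of $12\beta(t,m)$ in an integral basis of $\Z[\chi]$. So we may suppose that we are given integers $b_t\ll m$ for $0\le t<2\sqrt m$.

Let $W(X)=\sum_tb_tX^t$. Then
\[
 W(1+Y)\equiv\sum_{s<k_0}Y^s\sum_tb_t\binom ts\pmod{Y^{k_0}}.
\]
Take for $Y$ a power of two, with $O(k_0\log n)$ bits, that exceeds twice the absolute value of each inner sum. Lemma \ref{lem:eval} computes the left side in time $O(n^\eps(\sqrt m+k_0^2))$, and the inner sums are its signed digits in base $Y$.

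From these we obtain the power sums $\sum_tb_tt^s$ for $s<k_0$, by means of the Stirling numbers, and then the sums in \eqref{eq:ES} for all $k\le k_0$. Both steps take $O(k_0^2)$ operations on integers of $O(k_0\log n)$ bits.
\end{proof}

\begin{proposition}\label{prop:cusp}
Let $k_0\le\sqrt n$. Suppose that for each $3\le k\le k_0$ we are given at most one form $F\in S_k(\Gamma_1(N))$ with integer coefficients, specified by its first $N^2k$ coefficients, and that these have $O(n^\eps k_0)$ bits. Then the $n$-th coefficients of all the given forms can be computed in expected time
\[
 O\big(n^\eps(n^{1/2}k_0^{3/2}+k_0^5)\big).
\]
\end{proposition}

\begin{proof}
As in \cite{BC}, let $\mathcal T$ be the sum of the normalized newforms in $S_k^{\mathrm{new}}(M,\chi)$. Its $m$-th coefficient is the trace of $T_m$ on that space. Hence the $s$-th coefficient of $\mathcal T|T_m$ is
\begin{equation}\label{eq:TT}
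 \sum_{d\mid(m,s)}\chi(d)\,d^{k-1}\tr\big(T_{ms/d^2}\mid S_k^{\mathrm{new}}(M,\chi)\big).
\end{equation}
By the valence formula, a form in $S_k(\Gamma_1(N))$ is determined by its first $N^2k$ coefficients. In particular the vectors $(a_\Phi(m))_{m\le N^2k}$ attached to the newforms $\Phi$ are linearly independent. Therefore the forms $\mathcal T|T_m=\sum_\Phi a_\Phi(m)\Phi$ with $m\le N^2k$ span the new space. By the theory of newforms, $S_k(\Gamma_1(N))$ is then spanned by the $O(k)$ forms
\[
 G(\tau)=(\mathcal T|T_m)(\delta\tau),\qquad M\delta\mid N,\quad\chi\bmod M,\quad m\le N^2k.
\]

By \eqref{eq:TT}, the first $N^2k$ coefficients of these forms involve only traces with indices $O(k_0^2)$. Lemma \ref{lem:traces} provides them, for all weights, in expected time $O(n^\eps k_0^5)$.

Comparing these coefficients in the equation $F=\sum_Gx_GG$ gives a consistent linear system over a fixed cyclotomic field, and any solution of it expresses $F$ in terms of the $G$. Over $\Q$ the system has $O(k_0)$ equations and unknowns, and its entries have $O(n^\eps k_0)$ bits. By (A2) it is solved in expected time $O(n^\eps k_0^4)$ for each weight.

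It remains to find the $n$-th coefficient of each $G$. This is zero unless $\delta\mid n$, and otherwise it is given by \eqref{eq:TT} with $s=n/\delta$. Over all weights only $O(k_0\log k_0)$ different indices occur, each of size $O(nk_0)$. So Lemma \ref{lem:traces} takes expected time $O(n^\eps k_0(\sqrt{nk_0}+k_0^3))$. Forming the linear combinations with the $x_G$ takes a further $O(n^\eps k_0^4)$.
\end{proof}

\subsection*{The proof of Theorem \ref{thm:main}}
Let $K=\lceil n^{1/7}\rceil$, and choose $\ell$ by Lemma \ref{lem:ell}. Proposition \ref{prop:cong} provides the integers $\pi_u$ and the forms $F_u$, whose weights are distinct and at most $k_0\ll n^\eps K$. Proposition \ref{prop:cusp} gives their $n$-th coefficients. Since the $n$-th coefficient of $g$ is $a(n)$, we now know $a(n)$ modulo $\ell^R$, and Proposition \ref{prop:lead} recovers $a(n)$. The expected time is
\[
 \ll n^\eps\big(n/K^2+n^{1/2}K^{3/2}+K^5\big)\ll n^{5/7+\eps}.
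\]
Every randomized step returns a correct answer, so the algorithm is of Las Vegas type. \qed

\section{Smooth indices; the proof of Theorem \ref{thm:smooth}}\label{sec:smooth}

In this section $N=1$, so we may suppose that $w$ is even. We allow either of two choices of a prime $\ell$, a series $g$, and a divisor $n'$ of $n$.
\begin{enumerate}
\item[(i)] Take $\ell$ and $g$ as in section \ref{sec:cong}, and let $n'=n$.
\item[(ii)] Take a prime power $\ell^v\mid n$ with $\nu<\ell^v\le\nu\ell$, which exists as soon as $n>\nu!$. Let $n'=n/\ell^v$ and
\[
 g=\sum_ma(\ell^vm)q^m=\ell^{v(w-1)}\sum_{0\le x<\ell^v}f\big|\mat1x0{\ell^v}.
\]
\end{enumerate}
Choice (ii) makes no use of Theorem \ref{thm:qrh}. In both cases $g=\sum_{m\ge0}b(m)q^m$ lies in $\Z[[q]]$, is weakly holomorphic of weight $w$ on $\Gamma_0(\ell^2)$, and satisfies $b(n')=a(n)$.

For $s\mid n'$, apply the Hecke operator of level $\ell^2$ to define
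\begin{equation}\label{eq:gs}
 g_s=g|T_s=s^{w-1}\sum_{\substack{AD=s\\ \ell\,\nmid\,A}}\ \sum_{0\le B<D}g\big|\mat AB0D
 =\sum_{m\ge0}\Big(\sum_{\substack{A\mid(m,s)\\ \ell\,\nmid\,A}}A^{w-1}b(ms/A^2)\Big)q^m.
\end{equation}
This series is $\ell$-integral, and the coefficient of $q$ in $g_{n'}$ is $a(n)$. The next lemma shows that, modulo $\ell^R$, all the $g_s$ lie in one module of small rank. Truncated expansions of a similar kind are used by Lauder \cite{La} to compute with overconvergent forms.

Define $H$ and $\kappa$ as in section \ref{sec:cong}, and put
\[
 u=R+(2|w|+1)(2+\lceil\log_2n\rceil),\qquad k=w+\kappa u.
\]
Write $k=4k'+6k''$ with $k''\in\{0,1\}$, and let
\[
 E=E_4^{k'}E_6^{k''}\qquad\text{and}\qquad d=\lfloor k'/3\rfloor+1\ll\ell^2K.
\]

\begin{lemma}\label{lem:module}
For each $s\mid n'$ there is a polynomial $\Psi_s$ over $\Z/\ell^R\Z$, of degree less than $d$, such that
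\begin{equation}\label{eq:module}
 g_s\equiv H^{-u}E\,\Psi_s(1/j)\pmod{\ell^R}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:gs} and the formulas for $g$, the function $g_s$ is a finite sum $\sum_\alpha\lambda_\alpha f|\alpha$. Here each $\alpha$ is an integer matrix whose determinant divides $\ell^2n$, and each $(\ell^2n)^{|w|+1}\lambda_\alpha$ is an algebraic integer. For $\gamma\in\SL$ we have $f|\alpha\gamma=D^{-w}f((A\tau+B)/D)$ for some integers with $AD=\det\alpha$. So the coefficients of
\[
 (\ell^2n)^{2|w|+1}\,g_s|\gamma
\]
are algebraic integers.

Let $\mathcal O$ be the ring of algebraic numbers that are integral at all primes above $\ell$. By Lemma \ref{lem:cusps}(3) and the choice of $u$, the series $(g_sH^u)|\gamma$ has coefficients in $\ell^R\mathcal O$ whenever $\gamma\notin\Gamma_0(\ell^2)$. Hence
\[
 F=\sum_{\gamma\in\Gamma_0(\ell^2)\backslash\SL}(g_sH^u)|\gamma
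\]
is a weakly holomorphic form of weight $k$ and level one, congruent to $g_sH^u$ modulo $\ell^R\mathcal O$.

The weakly holomorphic forms of weight $k$ and level one have the triangular integral basis $Ej^{-m}=q^m+O(q^{m+1})$, where $m$ runs over all integers less than $d$. Expand $F$ in this basis. Since $g_sH^u$ has no polar terms, the coordinates with $m<0$ lie in $\ell^R\mathcal O$. Since $g_sH^u$ has $\ell$-integral rational coefficients, the other coordinates are congruent to rational integers modulo $\ell^R\mathcal O$. This gives \eqref{eq:module}.
\end{proof}

\begin{proposition}\label{prop:hecke}
With either choice of $\ell$, one can compute $a(n)$ modulo $\ell^R$ deterministically in time $O(n^\eps P(n)\ell^2K^2)$.
\end{proposition}

\begin{proof}
We factor $n$ by trial division, and we work with power series over $\Z/\ell^R\Z$, in which one ring operation takes time $O(n^\eps K)$. The first $d$ terms of $g_1=g$ require $O(P(n)d)$ terms of $f$, which we compute from an expression for $f$ in $\Z[E_4,E_6,\Delta^{\pm1}]$.

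Suppose that $g_s$ is known modulo $q^d$, and let $p$ be a prime with $sp\mid n'$. Since $1/j=q+O(q^2)$, one reversion and one composition recover $\Psi_s$ from \eqref{eq:module}. A further composition then gives $g_s$ modulo $q^{pd}$. By (A3), these steps take $O(n^\eps pd)$ ring operations.

The expansion of $g_s$ modulo $q^{pd}$ determines $g_s|T_p$ modulo $q^d$, and
\[
 g_{sp}=\begin{cases}
 g_s|T_p-p^{w-1}g_{s/p}&\text{if $p\mid s$ and $p\ne\ell$},\\
 g_s|T_p&\text{otherwise}.
 \end{cases}
\]
If we take the prime factors of $n'$ in increasing order, then $g_{s/p}$ is available from the previous step whenever it is needed. After at most $\log_2n$ steps we reach $g_{n'}$, and we read off its coefficient of $q$.
\end{proof}

\subsection*{The proofs of Theorem \ref{thm:smooth} and Corollary \ref{cor}}
Let $K=\lceil(n/P(n))^{1/4}+\log n\rceil$. Propositions \ref{prop:lead} and \ref{prop:hecke} compute $a(n)$ in time
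\[
 \ll n^\eps\big(n/K^2+\sqrt n+P(n)\ell^2K^2\big)\ll\ell^2n^{1/2+\eps}P(n)^{1/2}.
\]
With choice (i) we have $\ell\ll n^\eps$, and Theorem \ref{thm:smooth} follows. With choice (ii) we have $\ell\le P(n)$, so the time is $O(n^{1/2+\eps}P(n)^{5/2})$. This proves Corollary \ref{cor} independently of Theorem \ref{thm:qrh}. \qed

\section{A lemma on class numbers}\label{sec:class}

It remains to prove Lemma \ref{lem:class}. Under the generalized Riemann hypothesis, Hafner and McCurley \cite{HM} proved a stronger, subexponential bound. We adapt their method so that it needs only \eqref{eq:pnt}. In particular, we do not need the small prime ideals to generate the class group.

\begin{proof}[Proof of Lemma \ref{lem:class}]
By (A1) and the formula for the class number of an order, we may assume that $D$ is fundamental and that $|D|$ is large. Let $h=h(D)$ and $\chi=\leg{D}{\cdot}$. Fix a large integer $v$, and put $B=(|D|/4)^{1/(2v)}$. Let $\mathfrak p_1,\ldots,\mathfrak p_s$ be the ideals of prime norm at most $B$, so that $s\le2B$. Their classes generate a subgroup $G_0$ of the class group, of order $h_0$ say.

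\smallskip
\noindent\emph{A test for the class number.}
Call a class \emph{smooth} if the first coefficient of its reduced form has no prime factor greater than $B$. Every smooth class lies in $G_0$. By \eqref{eq:pnt} there are $\gg B/\log B$ split primes in $(B/2,B]$. A product of $v$ distinct such primes is at most $\sqrt{|D|}/2$, so it is the first coefficient of a reduced form. Hence there are $\gg\sqrt{|D|}/(\log|D|)^v$ smooth classes. Since $h\ll\sqrt{|D|}\log|D|$, it follows that
\begin{equation}\label{eq:smoothclasses}
 h_0\ge\#\{\text{smooth classes}\}\gg h/(\log|D|)^{v+1}.
\end{equation}

The class number formula, \eqref{eq:pnt}, and partial summation give
\[
 h^*:=\frac{\sqrt{|D|}}{\pi}\prod_{p\le B}\Big(1-\frac{\chi(p)}p\Big)^{-1}=h\big(1+O(B^{-1/8}\log^2|D|)\big).
\]
So we can compute an interval $\mathcal I$ of length $O(hB^{-1/9})$ that contains $h$. By \eqref{eq:smoothclasses} this length is less than $h_0$, and therefore $h$ is the only multiple of $h_0$ in $\mathcal I$. It is thus enough to find a multiple of $h_0$ in $\mathcal I$.

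\smallskip
\noindent\emph{Random relations.}
Let $\Lambda$ be the kernel of the map $\Phi\colon\Z^s\to G_0$ that sends $x$ to the class of $\prod_r\mathfrak p_r^{x_r}$. Choose $x$ uniformly from the integer points of the box $[0,D^2)^s$. Since $h_0\le|D|$, the numbers of points of the box in any two classes modulo $h_0\Z^s$ differ by a factor of at most $(1+1/|D|)^s\le2$. By \eqref{eq:smoothclasses}, the class $\Phi(x)$ is smooth with probability $\gg(\log|D|)^{-v-1}$. When it is, we factor its reduced ideal as $\prod_r\mathfrak p_r^{y_r}$ and obtain a \emph{relation} $x-y\in\Lambda$. Note that $y$ depends only on $\Phi(x)$.

Let $\Lambda'$ be the lattice generated by the relations found so far, and suppose that $\Lambda'\ne\Lambda$. We claim that the next relation lies outside $\Lambda'$ with probability at least $1/3$. The Hermite basis of $\Lambda$ has entries in $[0,h_0]$, and one of its vectors $\lambda$ is not in $\Lambda'$. Fix a smooth class $\mathcal C$, and consider the points $x$ of the box with $\Phi(x)=\mathcal C$. They are the points of the box in a union of classes modulo $h_0\Z^s$, so the proportion of them for which $x+\lambda$ leaves the box is at most $s/|D|$. The points $x$ and $x+\lambda$ cannot both give relations in $\Lambda'$. Hence the proportion giving a relation in $\Lambda'$ is at most $\frac12(1+s/|D|)\le\frac23$, as claimed.

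\smallskip
\noindent\emph{Termination.}
After each new relation we compute the index $h'=[\Z^s:\Lambda']$. When it is finite, it is a multiple of $h_0$. We stop as soon as some multiple of $h'$ lies in $\mathcal I$, and we output that multiple, which must equal $h$. This happens at the latest when $\Lambda'=\Lambda$.

The rank of $\Lambda'$ increases at most $s$ times. When it first equals $s$, Hadamard's inequality gives $h'\le(sD^2)^s$, and each later enlargement at least halves $h'$. So the expected number of relations is $O(s\log|D|)$. Each trial and each computation of $h'$ takes time $(B\log|D|)^{O(1)}$, with an absolute constant in the exponent. The total expected time is therefore $\ll|D|^{O(1/v)}$, and the lemma follows on taking $v$ large.
\end{proof}

\end{document}
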